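\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\f}{\varphi}
\newcommand{\W}{\wedge}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\jf}{\mathrm{j}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ddt}{\frac{\partial}{\partial t}}

\numberwithin{equation}{section}

\title[A short proof that the ERP Laplacian flow is eternal]{A short proof that the extremally Ricci-pinched G$_{\mathbf2}$-Laplacian flow is eternal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

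\begin{abstract}
Fino and Raffero solved the G$_2$-Laplacian flow for extremally Ricci-pinched initial data with torsion of constant norm. We give a short proof of their theorem which assumes none of the structure theory of such data. The contracted Bianchi identity shows that the torsion form has rank four. Dilating the complement of its kernel then commutes with the exterior derivative on the 3-form, on its dual and on the torsion form, and every assertion of the theorem follows by pull-back.
\end{abstract}

\maketitle

\section{Introduction}

A $\G_2$-structure on a 7-manifold $M$ is a 3-form $\f$ modelled at each point on the 3-form of the imaginary octonions. It determines a metric $g$, an orientation and a dual 4-form $\psi=*\f$, and it is parallel exactly when $d\f=0$ and $d\psi=0$ \cite{FeGr}. If only $d\f=0$ is required, the structure is called {\em closed}, and its torsion is the 2-form $\tau$ defined by $d\psi=\tau\W\f$. Bryant \cite{Bry} proposed to deform closed $\G_2$-structures by the {\em Laplacian flow} $\ddt\f(t)=\Delta_{\f(t)}\f(t)$. Its basic theory on compact manifolds is due to Bryant and Xu \cite{BrXu} and to Lotay and Wei \cite{LoWe}.

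Bryant also proved that $\int_M\mathrm{Scal}^2\,dV\leq3\int_M|\Ric|^2\,dV$ for every closed $\G_2$-structure on a compact manifold, with equality precisely when $6\,d\tau=|\tau|^2\f+*(\tau\W\tau)$. The solutions of this equation are the {\em extremally Ricci-pinched} ({\em ERP}) structures. Examples can be found in \cite{Bal,Bry,KaLa,Lau,LaNi}.

In \cite[Thm.~4.1]{FiRa}, Fino and Raffero showed that the flow of an ERP structure with $|\tau|$ constant has the form $\f+f(t)\,d\tau$, exists for all $t\in\R$, stays ERP and has constant Ricci tensor. Their proof starts from Bryant's structure theory of ERP manifolds \cite[Sect.~4.6]{Bry}. It obtains the metric of $\f+a\,d\tau$ from the determinant of the associated bilinear form. It then computes in turn the dual 4-form, the torsion, its norm and the Hodge dual of its square, and it ends with an ODE and the general evolution equation of the metric.

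The closest later work is by Kennon \cite[Sect.~4]{Ken}, who proved that the positive forms $a\f-b*(\tau\W\tau)$ are ERP. He also starts from Bryant's structure theory. He finds the dual 4-form by rescaling an adapted frame, and then recovers the torsion with the help of a cubic identity for $\tau$. The same rescaling appears in Lauret's description of homogeneous ERP examples as steady solitons \cite{Lau} (see also \cite{Bal,LaNi}) and, for coassociative fibrations, in Donaldson's adiabatic limit \cite{Don}.

The purpose of this note is to prove the whole theorem of Fino and Raffero directly from the ERP equation. The idea of rescaling is taken from the works just mentioned. The simplification comes from two observations.

The first is in Section \ref{SecERP}. The only consequence of Bryant's theory that is really needed is $\tau^3=0$, and this is the contracted Bianchi identity, because the Ricci tensor of an ERP structure is a multiple of the stress-energy tensor of $\tau$.

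The second is in Section \ref{SecFlow}. The rescaling, viewed as an automorphism of $TM$, commutes with $d$ on $\f$, $\psi$ and $\tau$ (Proposition \ref{PropA}). It therefore transports all the structure equations at once, as a diffeomorphism would. The torsion, its norm, the ERP condition and the Ricci tensor along the flow need no separate computation, and Theorem \ref{MainThm} follows in a few lines. No determinant, cubic identity, foliation or general evolution equation is used.

\section{Preliminaries}

\subsection{Adapted bases}
A 3-form $\f$ on $M$ is a $\G_2$-structure if each cotangent space has a basis $(e^1,\ldots,e^7)$, called {\em adapted}, in which
\begin{equation}\label{adapted}
\f=e^{123}+e^1\W\omega_1+e^2\W\omega_2+e^3\W\omega_3,
\end{equation}
where
\[
\omega_1=e^{45}+e^{67},\qquad \omega_2=e^{46}-e^{57},\qquad \omega_3=-e^{47}-e^{56}.
\]
Adapted bases are positively oriented and orthonormal. We write $*$, $|\cdot|$ and $dV$ for the Hodge operator, the norm and the volume form of $g$, and we put $\psi=*\f$. A cyclic permutation of the pairs $(e^2,e^3)$, $(e^4,e^5)$, $(e^6,e^7)$ preserves \eqref{adapted}.

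If $A$ is a vector bundle automorphism of $TM$ covering the identity, then $A^*$ maps adapted bases for $\f$ to adapted bases for $A^*\f$. Hence $A^*\f$ is a $\G_2$-structure, and for every form $\sigma$
\begin{equation}\label{natural}
g_{A^*\f}=A^*g,\qquad *_{A^*\f}\,(A^*\sigma)=A^*(*\sigma),\qquad |A^*\sigma|_{A^*\f}=|\sigma|.
\end{equation}

\subsection{Closed G$_{\mathbf2}$-structures}\label{SecClosed}
We use the following three facts from \cite{Bry}, which hold for every closed $\G_2$-structure.
\begin{enumerate}[a)]
\item There is exactly one 2-form $\tau$ with $d\psi=\tau\W\f$. It satisfies
\[
\tau\W\psi=0,\qquad \tau\W\f=-*\tau,\qquad d^*\tau=0,\qquad \Delta_\f\f=d\tau.
\]
\item At each point $\tau$ lies in $\mathfrak{g}_2$, so it is conjugate to an element of a Cartan subalgebra \cite[Sect.~2.7]{Bry}. That is, in some adapted basis
\begin{equation}\label{torus}
\tau=\lambda_1e^{23}+\lambda_2e^{45}+\lambda_3e^{67},\qquad \lambda_1+\lambda_2+\lambda_3=0.
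\end{equation}
\item For a 3-form $\gamma$, let $\jf(\gamma)(X,Y)=*(\iota_X\f\W\iota_Y\f\W\gamma)$, so that $\jf(\f)=6g$. Then \cite[(4.37)]{Bry}
\begin{equation}\label{Ricci}
\Ric(g)=\tfrac14|\tau|^2g-\tfrac14\,\jf\left(d\tau-\tfrac12*(\tau\W\tau)\right),\qquad \mathrm{Scal}(g)=-\tfrac12|\tau|^2.
\end{equation}
\end{enumerate}

\subsection{The G$_{\mathbf2}$-Laplacian flow}
A solution of the flow with initial value $\f$ is a smooth family of $\G_2$-structures such that
\begin{equation}\label{flow}
\ddt\f(t)=\Delta_{\f(t)}\f(t),\qquad d\f(t)=0,\qquad \f(0)=\f.
\end{equation}
When $M$ is compact, two solutions on a time interval which agree at one time agree at all times \cite[Thm.~1.4]{LoWe}. On an arbitrary non-compact manifold, what is proved, here as in \cite{FiRa}, is that the explicit family solves \eqref{flow}.

\section{Extremally Ricci-pinched closed G$_2$-structures}\label{SecERP}

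\begin{definition}[\cite{Bry}]
A closed $\G_2$-structure is {\em ERP} if
\begin{equation}\label{ERP}
d\tau=\tfrac16|\tau|^2\f+\tfrac16*(\tau\W\tau).
\end{equation}
\end{definition}

The stress-energy tensor of the 2-form $\tau$ is, as in Maxwell theory,
\[
T(X,Y)=\langle\iota_X\tau,\iota_Y\tau\rangle-\tfrac12|\tau|^2g(X,Y).
\]
The two identities below are known: see \cite[Sect.~3]{Lau} for the first and \cite[Sect.~4.6]{Bry} for the second. We prove both, obtaining the second as the divergence of the first.

\begin{proposition}\label{PropERP}
Every ERP closed $\G_2$-structure satisfies
\begin{enumerate}[i)]
\item $\Ric(g)=\frac13T$;
\item $9\,d|\tau|^2=2*(\tau^3)$.
\end{enumerate}
\end{proposition}

\begin{proof}
i) Substituting \eqref{ERP} into \eqref{Ricci} gives $\Ric(g)=\frac1{12}\,\jf(*(\tau\W\tau))$. In the basis \eqref{torus},
\[
*(\tau\W\tau)=2\left(\lambda_2\lambda_3\,e^{123}+\lambda_1\lambda_3\,e^{145}+\lambda_1\lambda_2\,e^{167}\right).
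\]
Since $\omega_i\W\omega_j=2\delta_{ij}\,e^{4567}$, we have $\jf(e^{123})=2\left((e^1)^2+(e^2)^2+(e^3)^2\right)$, and cyclically for $e^{145}$ and $e^{167}$. Thus $\frac14\,\jf(*(\tau\W\tau))$ is diagonal. Its entry on $e_1$ is $\lambda_1\lambda_2+\lambda_1\lambda_3+\lambda_2\lambda_3=-\frac12|\tau|^2$. Its entry on $e_2$ and on $e_3$ is $\lambda_2\lambda_3=\lambda_1^2-\frac12|\tau|^2$, and cyclically for the other two pairs. These are the entries of $T$.

ii) In an orthonormal frame, summing over repeated indices, we have $T_{ij}=\tau_{ik}\tau_{jk}-\frac12|\tau|^2\delta_{ij}$ and $|\tau|^2=\frac12\tau_{ik}\tau_{ik}$. As $\tau$ is coclosed,
\begin{align*}
\nabla_iT_{ij}&=\tau_{ik}\nabla_i\tau_{jk}-\tfrac12\tau_{ik}\nabla_j\tau_{ik}\\
&=-\tfrac12\tau_{ik}\left(\nabla_j\tau_{ik}+\nabla_i\tau_{kj}+\nabla_k\tau_{ji}\right)=-\langle e^j\W\tau,d\tau\rangle.
\end{align*}
By \eqref{ERP} and $\tau\W\psi=0$, we have $\tau\W*d\tau=\frac16\tau^3$. Hence $\dv T=-\frac16*(\tau^3)$, and the Bianchi identity $\dv\Ric=\frac12\,d\,\mathrm{Scal}$ reads $-\frac1{18}*(\tau^3)=-\frac14\,d|\tau|^2$.
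\end{proof}

Suppose now that $|\tau|$ is a non-zero constant, and set $c=\frac16|\tau|^2$. By point ii), $\tau^3=6\lambda_1\lambda_2\lambda_3\,e^{234567}$ vanishes. After a cyclic permutation $\lambda_1=0$, so at each point there is an adapted basis in which
\begin{equation}\label{normal}
\tau=\lambda\left(e^{45}-e^{67}\right),\qquad \tau\W\tau=-6c\,e^{4567},\qquad *(\tau\W\tau)=-6c\,e^{123},
\end{equation}
with $\lambda^2=3c$. In particular $\tau$ has constant rank, and
\[
P=\ker\tau=\langle e_1,e_2,e_3\rangle,\qquad Q=P^\perp=\langle e_4,e_5,e_6,e_7\rangle
\]
are smooth subbundles of $TM$. They are the kernels of $\tau\W\tau$ and $*(\tau\W\tau)$, so they are the subbundles denoted by the same letters in \cite{FiRa}. For a symmetric tensor $h$, we denote by $h|_P$ and $h|_Q$ its restrictions, extended by zero using $TM=P\oplus Q$. With this notation, point i) becomes
\begin{equation}\label{RicP}
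\Ric(g)=-c\,g|_P.
\end{equation}

\section{The Laplacian flow of an ERP closed G$_2$-structure}\label{SecFlow}

\begin{theorem}[Fino--Raffero]\label{MainThm}
Let $\f$ be an ERP closed $\G_2$-structure on a 7-manifold $M$. Suppose that $|\tau|$ is a non-zero constant, and let $c=\frac16|\tau|^2$. Then
\begin{equation}\label{solution}
\f(t)=\f+\frac{\exp(ct)-1}{c}\,d\tau
\end{equation}
solves the Laplacian flow \eqref{flow} for all $t\in\R$. Each $\f(t)$ is ERP, and its torsion form $\tau(t)$ and metric $g(t)$ satisfy
\[
\tau(t)=\exp(ct)\,\tau,\qquad \Ric(g(t))=\Ric(g),\qquad \ddt g(t)=c\,g(t)|_Q.
\]
\end{theorem}

The pull-back by a bundle automorphism respects all pointwise constructions, but in general it does not commute with $d$. The next result says that the dilations of $Q$ do commute with $d$ on the three forms that matter.

\begin{proposition}\label{PropA}
Under the hypotheses of Theorem \ref{MainThm}, fix a number $u>0$, and let $A$ act as the identity on $P$ and as multiplication by $\sqrt u$ on $Q$. Then
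\[
A^*\f=\f+\frac{u-1}{c}\,d\tau,\qquad A^*\tau=u\,\tau,
\]
and $d(A^*\sigma)=A^*(d\sigma)$ for $\sigma=\f,\ \tau,\ \psi$.
\end{proposition}

\begin{proof}
Consider the global forms $\beta=\frac1c\,d\tau$ and $\nu=-\frac1{6c}\,\tau\W\tau$. At any point, \eqref{ERP} and \eqref{normal} give
\[
\beta=\f-e^{123}=\textstyle\sum_ie^i\W\omega_i,\qquad \nu=e^{4567},\qquad \psi=\nu+*\beta.
\]
Every monomial of $\tau$, $\beta$ and $*\beta$ contains exactly two of $e^4,\ldots,e^7$. So $A^*$ multiplies these three forms by $u$, while it fixes $e^{123}$ and multiplies $\nu$ by $u^2$. Therefore
\[
A^*\f=\f+(u-1)\beta,\quad A^*\tau=u\,\tau,\quad A^*d\tau=u\,d\tau,\quad A^*\psi=u\,\psi+(u^2-u)\,\nu.
\]
As $\f$ and $\beta$ are closed, this proves everything except the case $\sigma=\psi$.

For that case, note that $e^{45}-e^{67}$ has zero wedge product with each $\omega_i$, so $\tau\W\beta=0$. This gives both $d\nu=-\frac13\tau\W\beta=0$ and $\tau\W A^*\f=\tau\W\f$. Hence
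\[
d(A^*\psi)=u\,\tau\W\f=A^*\tau\W A^*\f=A^*(d\psi).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainThm}]
Apply Proposition \ref{PropA} with $u=\exp(ct)$, for any $t\in\R$. Then $\f(t)=A^*\f$ is a closed $\G_2$-structure. By \eqref{natural} its dual is $A^*\psi$, and $d(A^*\psi)=A^*\tau\W\f(t)$. Thus $\tau(t)=A^*\tau=\exp(ct)\,\tau$, and
\[
\Delta_{\f(t)}\f(t)=d\tau(t)=\exp(ct)\,d\tau=\ddt\f(t).
\]
Moreover $d\tau(t)=A^*d\tau$, so by \eqref{natural} the pull-back of \eqref{ERP} is the ERP equation for $\f(t)$. The metric is
\[
g(t)=A^*g=g|_P+\exp(ct)\,g|_Q,
\]
whence $\ddt g(t)=c\,g(t)|_Q$. Finally, the stress-energy tensor of $\tau(t)$ with respect to $g(t)$ is $A^*T$. Point i) of Proposition \ref{PropERP} gives $\Ric(g(t))=A^*\Ric(g)$, and this equals $\Ric(g)$ by \eqref{RicP}, since $A$ is the identity on $P$.
\end{proof}

On a compact manifold the norm of $\tau$ is automatically constant, as Bryant showed. This too follows from Proposition \ref{PropERP}, so the compact case requires no further structure theory.

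\begin{corollary}
Let $\f$ be an ERP closed $\G_2$-structure with $\tau\not\equiv0$ on a compact connected 7-manifold. Then Theorem \ref{MainThm} applies, and \eqref{solution} is the only solution of \eqref{flow}.
\end{corollary}

\begin{proof}
We have $\tau\W\tau\W\f=-|\tau|^2dV$, and \eqref{torus} gives $|\tau\W\tau|^2=|\tau|^4$. Hence $d(\tau^3)=3\,\tau\W\tau\W d\tau=0$ by \eqref{ERP}. By point ii) of Proposition \ref{PropERP}, the function $|\tau|^2$ is harmonic, and so it is constant. Uniqueness is \cite[Thm.~1.4]{LoWe}.
\end{proof}

\begin{remark}
By \eqref{natural}, the proof also gives $|\tau(t)|_{\f(t)}=|\tau|$ and $dV_{\f(t)}=A^*dV=\exp(2ct)\,dV$. Since $(u-1)/c$ takes every value $a>-6|\tau|^{-2}$, it covers all the structures $\f+a\,d\tau$ treated in \cite[Prop.~4.2]{FiRa}.
\end{remark}

\begin{example}
Bryant's homogeneous example on $(\mathrm{SL}(2,\mathbb{C})\ltimes\mathbb{C}^2)/\mathrm{SU}(2)$, in the basis used in \cite{Lau}, has $\tau=6(e^{45}-e^{67})$. Thus $c=12$, and we obtain
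\[
\f(t)=e^{123}+\exp(12t)\left(\f-e^{123}\right),\qquad \Ric(g(t))=-12\,g|_P,
\]
in agreement with the direct computation in \cite{Lau}.
\end{example}

\end{document}
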